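\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Totally geodesic projective planes in Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single totally geodesic real projective plane can determine a Zoll
manifold. Such a plane carries a topological charge, which is a non-negative
integer. Charge zero forces a Zoll projective structure to be the flat one on
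$\RP^n$, and charge one forces a Zoll metric to be the Fubini--Study metric on
$\CP^m$. In particular, a Zoll projective 3-manifold or a Zoll metric on
$\CP^2$ is standard as soon as it contains one such plane. Neither analyticity
nor closeness to the model is assumed.
\end{abstract}

\sloppy
\paragraph{1. Zoll projective connections.}
Let $M$ be a connected smooth real $n$-manifold. A projective structure on $M$
is a class of smooth torsion-free connections with common unparameterized
geodesics. We call it {\em Zoll} if every geodesic is an embedded circle and
the lifted geodesics are the fibres of a locally trivial fibration of
$\mathbb PTM$. These are the tame Zoll structures of LeBrun and Mason
\cite{LM}. A Riemannian metric is Zoll when its geodesics are simple closed
curves of one length. We write $SM$ for the bundle of oriented directions and
$\pi:SM\to G$ for its projection to the manifold of oriented geodesics.

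The following facts are proved in \cite[\S\S2--3]{LM}. A Zoll manifold is
compact and has finite fundamental group. The union of the lifted geodesics
through $p\in M$ can be blown down along $\mathbb PT_pM$ to a closed manifold
$C_p$. The natural map $\wp:C_p\to M$ is smooth, is modelled on $\exp_p$ near
the blown-down point, and has degree one modulo two. Finally, a Zoll surface is
diffeomorphic to $S^2$ or $\RP^2$, and in the second case its projective
structure is the standard one.

A {\em plane} in $M$ is an embedded totally geodesic surface $P$ diffeomorphic
to $\RP^2$. It is Zoll, hence standard. Let $\nu$ be its normal bundle,
$r=n-2$ the rank of $\nu$, and $G_P\subset G$ the set of its oriented lines.
Along a line, the normal components $y$ of Jacobi fields obey a linear second
order equation, the {\em normal Jacobi equation}. All its solutions are
periodic, and they form the normal bundle $\cN$ of $G_P$ in $G$.

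Glue the unit disc bundle of $TM$ along $SM$ to the 2-disc bundle associated
with $\pi$. The result is a closed orientable $2n$-manifold $\bar M$ which
contains $M$ and $G$. Let $e\in H^2(\bar M,\Z)$ be dual to $G$; it restricts
to the Euler class of $\pi$. For a Zoll metric, $\bar M$ is a symplectic cut of
$T^*M$ \cite{Audin}. The standard $\RP^n$ gives $\CP^n$, with $G$ a quadric,
and $\CP^m$ gives $\CP^m\times\CP^m$, with $G$ of bidegree $(1,1)$. A plane
gives a submanifold $\bar P\cong\CP^2$ of $\bar M$ with $e^2[\bar P]=4$. Its
normal bundle $\bar\nu$ is obtained by gluing $\cN$ to $\nu\oplus\nu$ by the
map $y\mapsto(y,\dot y)$. We define the {\em charge} of $P$ by
\begin{equation}\label{charge}
\kappa=p_1(\bar\nu)[\bar P]-r=p_1(\bar M)[\bar P]-(n+1).
\end{equation}

A line $\gamma\subset P$ gives a 2-sphere $\bar\gamma$ which generates
$H_2(\bar P,\Z)$. The solutions of the normal Jacobi equation trivialize
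$\bar\nu$ on its two hemispheres, and the clutching map is
$(y,\dot y)\mapsto(y,-\dot y)$. If $r=1$ and a non-zero solution has $j$ zeros
on $\gamma$, the Euler number of $\bar\nu$ on $\bar\gamma$ is therefore
$\pm j$, and
\begin{equation}\label{scalar}
\kappa=j^2-1 .
\end{equation}

\paragraph{2. Moduli spaces of planes.}
Fix a plane $P$. Put $Z=\mathbb P(TP\otimes\C)$, and let $Z_\R=\mathbb PTP$ be
its real locus. Let $Y$ be the dual complex projective plane, and let
$\mu:Z\to Y$ send a complex direction at a real point to the line which it
spans. This is the blow-down of \cite{LM}. It collapses the lifted lines in
$Z_\R$ to the points of $Y_\R\cong\RP^2$ and is a diffeomorphism elsewhere. In
affine coordinates $(x^1,x^2)$ on $P$, with slope $\zeta$, we have
$\mu=(\zeta,x^2-\zeta x^1)$. The antiholomorphic directions of $Y$ pull back to
the span of
$$
\p_{\bar\zeta}\qquad\mbox{and}\qquad D=\p_1+\zeta\,\p_2 .
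$$

The geodesic equation is quadratic in the velocity. So along a line of slope
$\zeta$ the normal Jacobi equation reads
\begin{equation}\label{jacobi}
D^2y+A_1Dy+A_2\,y=0,
\end{equation}
where $A_i(x,\zeta)$ is a matrix polynomial of degree at most $i$ in $\zeta$.
Let $\hat N\to Z$ be the bundle whose fibre at a direction $\ell$ consists of
the 1-jets $(y,y')$ of sections of $\nu\otimes\C$ along $\ell$. Set
$$
\nabla_D(y,y')=(Dy-y',\;Dy'+A_1y'+A_2\,y).
$$
This partial connection is independent of the chart for real $\zeta$, hence for
all $\zeta$. It commutes with $\p_{\bar\zeta}$, and we write $\bar\p$ for the
pair.

On each fibre of $Z\to P$ we have
$\hat N\cong\mathcal O^r\oplus\mathcal O(1)^r$. The fibrewise holomorphic
sections of $\hat N$ and of $\ell^*\otimes\hat N$ are the complex sections of
$$
J\cong\nu\oplus(T^*P\otimes\nu)\qquad\mbox{and}\qquad
E\cong(T^*P\otimes\nu)\oplus(S^2T^*P\otimes\nu).
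$$
Thus $\nabla$ defines a real first order operator
$\delta:\Gamma(J)\to\Gamma(E)$, with the injective symbol
$(u,b)\mapsto(\xi u,\xi\odot b)$. Its kernel consists of the 1-jets of those
sections of $\nu$ which satisfy (\ref{jacobi}) on every line. Such a section is
determined by its 1-jet at one point, so
\begin{equation}\label{bound}
\dim\ker\delta\leq 3r .
\end{equation}
A section $h$ of $E$ restricts to a 1-form on each line $\gamma$ with values in
the fixed vector space $\cN_\gamma$. We denote its integral by
$\cI h(\gamma)$.

\begin{lemma}\label{twistor}
The bundle $\hat N$ descends to a holomorphic bundle $N$ on $Y$ with
$$
H^0(Y,N)=\ker\delta\otimes\C,\qquad h^0(Y,N)-h^1(Y,N)=3r-\kappa .
$$
If $H^1(Y,N)=0$, every smooth section $h$ of $E$ with $\cI h=0$ lies in the
image of $\delta$.
\end{lemma}
{\em Proof}. Since the solutions of (\ref{jacobi}) are periodic, $\hat N$
descends to a topological bundle $N$. Near a point of $Y_\R$ choose a smooth
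basis of solutions. This is a $\nabla$-parallel frame of $\hat N$ along $Z_\R$.
Extend it by Borel's lemma so that its $\bar\zeta$-derivative is flat on
$Z_\R$, that is, vanishes there to infinite order. Its $\nabla_D$-derivative
vanishes on $Z_\R$ and has flat $\bar\zeta$-derivative, so it is flat too.

The derivatives of $\mu^{-1}$ grow at most like inverse powers of the distance
to $Y_\R$. Hence the matrix of $\bar\p$ in our frame extends by zero to a
smooth integrable $(0,1)$-form across $Y_\R$. By the Koszul--Malgrange theorem
\cite{KM}, a smooth change makes the frame holomorphic. The transition matrices
between such frames are continuous, and holomorphic off $Y_\R$, so they are
holomorphic. This defines $N$. Its holomorphic sections are the smooth
solutions of $\bar\p\sigma=0$ on $Z$, which gives $H^0$.

If $\cI h=0$, we can solve $\nabla w=h$ smoothly on $Z_\R$ and extend $w$ to
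$Z$ as above. The closed $(0,1)$-form $h-\bar\p w$ is flat on $Z_\R$, so it is
a smooth form on $Y$. If $H^1(Y,N)=0$, it equals $\bar\p w'$. Then
$\sigma=w+\mu^*w'$ is fibrewise holomorphic and
$\delta(\mathrm{Re}\,\sigma)=h$.

The fibres of $Z\to P$ map to lines which cover $Y$, and on them $N^*(-3)$ has
no non-zero sections. So $H^2(Y,N)=0$ by Serre duality, and $c_1(N)=r$. It
remains to find $ch_2(N)$.

Let $\tilde P\to\bar P$ be the double cover branched along $G_P$. It is the
union of the unit disc bundle of $TS^2$ and a disc bundle over $G_P$. Map the
first piece to $Y$ by
$$
(x,tv)\mapsto\mu\big(x,[v+i(1-t)\,x\times v]\big),\qquad |v|=1,\quad
0\le t\le1,
$$
and the second by projection to $Y_\R$. This is a map of degree $\pm2$. The
pull-backs to $\tilde P$ of $N$ and $\bar\nu\otimes\C$ coincide on the second
piece. On the first they are $(1\oplus\ell^*)\otimes\nu$ and
$(1\oplus1)\otimes\nu$, identified on the boundary by means of $v$. As
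$\nu\otimes\C$ is trivial on $S^2$, their difference in K-theory is $r$ times a
universal class. The Riemann--Roch formula now gives
$$
\chi(Y,N)=\epsilon\,p_1(\bar\nu)[\bar P]+Cr
$$
with a universal sign $\epsilon$ and a universal constant $C$.

So far we have only used that the solutions of (\ref{jacobi}) are periodic. We
may therefore test the formula on the scalar equations $\ddot y+j^2y=0$ along
the lines of the round $\RP^2$, for odd $j$. For $j=1$ the linear functions
present $N$ as $\mathcal O^3/\mathcal O(-1)$, so $\epsilon+C=3$. For $j=3$,
(\ref{scalar}) and (\ref{bound}) give $3+8\epsilon\le3$. Hence $\epsilon=-1$
and $\chi(Y,N)=3r-\kappa$. $\Box$

\medskip
The next statement is an analogue of Kodaira's completeness theorem
\cite{Kodaira}.

\begin{proposition}\label{complete}
If $H^1(Y,N)=0$, the planes near $P$ form a manifold whose tangent space at $P$
is $\ker\delta$.
\end{proposition}
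{\em Proof}. Give $P$ its round metric. Identify a neighbourhood of $P$ with
$\nu$, and choose a metric and a connection on $\nu$. Directions near $SP$ then
have coordinates $(x,v,y,y')$, where $(x,v)\in SP$ and $y,y'\in\nu_x$. Let
$\mathcal X$ be the geodesic field, normalized by $\mathcal Xx=v$. A small
section $\sigma=(u,b)$ of $J$ defines a submanifold and a defect,
$$
\Sigma=\{y=u(x),\ y'=b(v)\}\cong SP,\qquad
f(\sigma)=\mathcal X\big(u(x)-y,\ b(v)-y'\big)\big|_\Sigma .
$$
The functions being differentiated vanish on $\Sigma$, so we may compute with
an affine parameter. The two components of $f(\sigma)$ are then seen to be
linear and quadratic in $v$. Thus $f$ is a nonlinear first order operator from
$J$ to $E$, with $f(0)=0$ and linearization $\delta$. It vanishes exactly when
$b$ is the derivative of $u$ and the graph of $u$ is totally geodesic.

The operator $\delta^*\delta$ is elliptic, and $\delta^*f$ is orthogonal to its
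kernel $\ker\delta$. Apply the implicit function theorem in a Sobolev space of
high order. It shows that the small solutions of
\begin{equation}\label{gauge}
\delta^*f(\sigma)=0
\end{equation}
form a manifold tangent to $\ker\delta$. They are smooth by elliptic
regularity. We must prove that they satisfy $f(\sigma)=0$.

Identify a neighbourhood of $G_P$ in $G$ with $\cN$, and write
$\pi=(\pi_1,\pi_2)$ with $\pi_1\in G_P$ and $\pi_2\in\cN_{\pi_1}$. For small
$\sigma$ the map $\pi_1:\Sigma\to G_P$ is a circle bundle close to $SP\to G_P$.
Let $\mathcal X_\sigma$ be the field along its fibres with
$\la\mathcal X_\sigma x,v\ra=1$. The difference $\mathcal X-\mathcal X_\sigma$
lies in the bundle $\ker d\pi_1\cap\ker\la dx,v\ra$, which is complementary to
$T\Sigma$. It is therefore a linear function of $f(\sigma)$. Since
$\mathcal X\pi_2=0$, we obtain
$$
\mathcal X_\sigma\pi_2=W_\sigma f(\sigma),
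$$
where the bundle map $W_\sigma:\nu\oplus\nu\to\pi_1^*\cN$ depends continuously
on $\sigma$, and $W_0$ sends initial data to the corresponding solution of
(\ref{jacobi}). Let $\cI_\sigma h$ be the integral of $W_\sigma h$ over the
fibres of $\pi_1|_\Sigma$. Then $\cI_0=\cI$, and we have the exact identity
\begin{equation}\label{exact}
\cI_\sigma f(\sigma)=0 .
\end{equation}

Fix a metric on $\cN$ and consider
$$
T_\sigma=\cI_\sigma^*\cI_\sigma+\delta(1+\delta^*\delta)^{-3/2}\delta^*:
\ L^2(E)\longrightarrow W^{1,2}(E).
$$
Pairs of points on a common fibre of $\pi_1|_\Sigma$ are parameterized by
$SP\times S^1$. Their projection to $P\times P$ lifts to the real blow-up of
the diagonal. For $\sigma=0$ the lift is a double covering, since two points
lie on one line. So it is a double covering for small $\sigma$ too.
Consequently $\cI_\sigma^*\cI_\sigma$ has the integral kernel
$$
K_\sigma(x,x')/\sin\mathrm{dist}(x,x'),
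$$
where $K_\sigma$ is smooth on the blow-up and tends to $K_0$ in $C^k$ as
$\sigma\to0$. Here $k$ is as large as we please. By the Calder\'on--Zygmund
theorem, the norm of such an operator from $L^2$ to $W^{1,2}$ is bounded by a
$C^k$ norm of the numerator (compare \cite{FSU}). Hence $T_\sigma\to T_0$ in
norm.

The operator $\cI^*\cI$ is pseudodifferential of order $-1$. Its principal
symbol at $\xi$ is a positive multiple of the quadratic form
$\sum|W_0h(v)|^2$, summed over the two unit vectors $v\in\ker\xi$. This form
vanishes only when both components of $h$ are divisible by $\xi$, that is, on
the image of the symbol of $\delta$. So $T_0$ is elliptic and formally
self-adjoint. An element of its kernel is smooth and satisfies $\cI h=0$ and
$\delta^*h=0$, so it vanishes by Lemma~\ref{twistor}. Thus $T_0$ is invertible,
and so is $T_\sigma$ for small $\sigma$. Now (\ref{gauge}) and (\ref{exact})
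give $f(\sigma)=0$. $\Box$

\begin{lemma}\label{compact}
Let $\Pi_i$ be tangent to a plane $P_i$, and suppose that $\Pi_i\to\Pi$ in the
Grassmann bundle $Gr_2(TM)$. Then the $P_i$ converge smoothly to a plane
tangent to $\Pi$.
\end{lemma}
{\em Proof}. For $\Pi\subset T_pM$, the geodesics tangent to $\Pi$ at $p$ form
a surface $C_\Pi\cong\RP^2$ in $C_p$. The maps $\wp:C_\Pi\to M$ depend smoothly
on $\Pi$, and $C_{\Pi_i}$ is mapped diffeomorphically onto $P_i$. It suffices
to show that the limit map is an embedding.

Along a radial geodesic $\gamma$, the image of its differential is spanned by
$\dot\gamma$ and a Jacobi field vanishing at $p$. On $P_i$ this field is,
modulo $\dot\gamma$, a parallel field times a function which is positive away
from the base point. In the limit the function is non-negative. Any further
zero would be a double zero, which a non-trivial Jacobi field cannot have. So
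the limit is an immersion.

Two distinct points of $C_\Pi$ are limits of points on lines of $P_i$. A
subsequence of these lines converges to a circle in $C_\Pi$ which covers a
geodesic once. Geodesics are embedded, so the two points have distinct images.
$\Box$

\medskip
The charge is constant in smooth families. Suppose that every plane of a given
charge $\kappa$ has $H^1(Y,N)=0$. An element of $\ker\delta$ is determined by
its value at one point, and $\dim Gr_2(TM)=3r+2$. The three results above then
show that
\begin{equation}\label{family}
\begin{array}{c}
\mbox{the tangent spaces of the planes of charge $\kappa$ form}\\
\mbox{a compact submanifold $\cC\subset Gr_2(TM)$ of codimension $\kappa$.}
\end{array}
\end{equation}

\paragraph{3. The main theorem.}
Complete families of compact complex submanifolds produce projective structures
with many totally geodesic submanifolds, as in the work of Hitchin
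\cite{Hitchin} and of Merkulov and Pedersen \cite{MP}. LeBrun and Mason
\cite{LM} used the correspondence in the other direction to prove the rigidity
of $\RP^2$ among Zoll projective structures.

Less is known in higher dimensions. Zoll metrics on $\RP^n$ are round by the
theorem of Green, Berger, Kazdan, Weinstein and Yang (see \cite{Besse,Yang}),
but its volume argument does not apply to connections. Linearized problems on
projective spaces are solved in \cite{BE,Tsukamoto}. To my knowledge it is open
whether a Zoll metric on $\CP^m$ is standard, even for $m=2$. The preprints
\cite{LS} and \cite{OpenAI} treat the cases where the Grauert tube is entire
and where the injectivity radius equals the diameter.

Two devices used in Section 2 come from earlier work. Mason \cite{Mason}
associated holomorphic bundles on blown-down twistor spaces with gauge fields.
The method of converting a nonlinear rigidity problem into an exact weighted
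X-ray identity is due to Stefanov and Uhlmann \cite{SU}.

\begin{theorem}\label{main}
Let $M$ be a Zoll projective manifold of dimension $n\geq3$ which contains a
plane of charge $\kappa$. Then $\kappa\geq0$.
\begin{itemize}
\item[{\rm(a)}] If $\kappa=0$, then $M$ is projectively equivalent to the
standard $\RP^n$.
\item[{\rm(b)}] If $\kappa=1$ and the structure comes from a Riemannian metric,
then $n=2m$ and $M$ is homothetic to $\CP^m$ with the Fubini--Study metric.
\end{itemize}
\end{theorem}
{\em Proof}. Lemma~\ref{twistor} and (\ref{bound}) give
$\kappa\geq h^1(Y,N)\geq0$.

If $\kappa=0$, then (\ref{family}) applies and $\cC=Gr_2(TM)$. Every tangent
2-plane is thus tangent to a totally geodesic surface, so $R(v,w)v$ always lies
in the span of $v$ and $w$. This is the classical condition for the projective
Weyl tensor to vanish. As $n\geq3$, the structure is flat. The universal cover
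is compact, so the developing map identifies $M$ with $S^n/\Gamma$ for a finite
group $\Gamma\subset O(n+1)$. Each element of $\Gamma$ preserves a great
circle. The geodesic fibration is locally trivial, so it preserves all nearby
great circles and equals $\pm1$. Since $S^n$ contains no plane, (a) follows.

We turn to (b), and first determine the curvature along an arbitrary plane $P$
of charge one. Normalize the length of the geodesics to be $\pi$. By Beltrami's
theorem $P$ has curvature $1$. Pass to its double cover $S^2\subset\R^3$, and
regard a unit tangent vector as a frame $(x,v,k)$ with $k=x\times v$. Let $X$
and $H$ be the horizontal covariant derivatives along $v$ and $k$, and let $V$
be the rotation with $Vv=k$. On sections of $\nu$,
$$
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=V+F,
$$
where the skew-symmetric endomorphism $F$ is the curvature of $\nu$. Write
$R(\cdot,v)v=1+\Psi$ on $\nu$. Then $\Psi$ is symmetric and quadratic in $v$.

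Let a section $u$ of $\nu$ satisfy the normal Jacobi equation on all lines, and
put $u_1=Xu$ and $u_2=Hu$. Then $Xu_1=-(1+\Psi)u$. Applying $V$ and using
$Xu_2-Hu_1=Fu$, we get
$$
Xu_2=\tfrac12(F-V\Psi)u,\qquad Hu_1=-\tfrac12(F+V\Psi)u .
$$
Computing $[X,H]u_1$ from these formulas gives
\begin{equation}\label{integr}
\Psi u_2-\tfrac12(3F+V\Psi)u_1+\big(H\Psi-\tfrac12X(F+V\Psi)\big)u=0 .
\end{equation}
If $\Psi$ and $F$ vanish identically, the normal Jacobi equation splits into
copies of $\ddot y+y=0$, and $\kappa=0$. So they do not, and (\ref{integr})
shows that $h^0(Y,N)<3r$. Hence $h^0=3r-1$ and $h^1=0$, and (\ref{family})
applies.

The formulas for $Xu$, $Xu_1$ and $Xu_2$ define a connection on $J$. On
$\det J$ it agrees with the metric connection, which is flat there. The
annihilator of the $3r-1$ parallel sections is therefore a flat line bundle.
Over $S^2$ it is spanned by a parallel section
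$$
\xi=\la s,u_2\ra-\la b,u_1\ra+\la a,u\ra,\qquad s=\phi v,\quad b=\phi k,
$$
where $a$ is a section of $\nu$ and $\phi:TS^2\to\nu$ is a bundle map. The
equation $X\xi=0$ reads
\begin{equation}\label{parallel}
Xs=0,\qquad Xb=a,\qquad Xa=-(1+\Psi)b+\tfrac12(F+V\Psi)s .
\end{equation}
In particular $Hs=-a$, and $\phi\not\equiv0$.

The function $|s|^2$ depends only on $k$, and it is a quadratic form on each
plane $x^\perp$. By the parallelogram law it is a quadratic form $Q(k)\ge0$ on
$\R^3$. The adjugate form of $Q$ is $q(x)=|s\wedge b|^2$.

The left side of (\ref{integr}) is linear in $v$ and vanishes on $\ker\xi$. So
it equals $\alpha(v)\,\xi$ for a bundle map $\alpha:TS^2\to\nu$. Write
$s\otimes b$ for the endomorphism $s\la b,\cdot\ra$. The coefficients of $u_2$
and $u_1$ give
$$
\Psi=\alpha(v)\otimes s,\qquad 3F=\alpha(v)\otimes b-\alpha(k)\otimes s .
$$
As $\Psi$ is symmetric and $F$ is skew, $\alpha\otimes\phi=\phi\otimes\alpha$.
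Thus $\alpha=c(x)\phi$ wherever $\phi\neq0$, and $c\not\equiv0$. We obtain
$$
\Psi=c\,s\otimes s,\qquad
\tfrac12(F+V\Psi)=\tfrac c3\,(2s\otimes b+b\otimes s).
$$
The coefficient of $u$ now gives $2s\otimes z+z\otimes s=0$, where
$z=4ca+(Xc)b-(Hc)s$. So $z=0$. Together with (\ref{parallel}) this yields
\begin{equation}\label{two}
4c\,Xb=(Hc)s-(Xc)b,\qquad
X^2b+b=\tfrac c3\big(|s|^2b-\la s,b\ra s\big).
\end{equation}

Suppose that $Q$ has rank one. Then $\phi$ vanishes at exactly two antipodal
points, and $s=0$ along the meridians joining them. By (\ref{two}), $c|b|^4$ is
constant on each meridian. But $c|b|^2=\la\alpha(k),b\ra$ is bounded, and
$b\to0$ at the ends. Hence $c\equiv0$, which is false.

So $Q$ has rank at least two, and $q>0$ off at most two points. The first
equation in (\ref{two}) gives $4c\,X(s\wedge b)=-(Xc)\,s\wedge b$. It follows
that $cq^2$ is a non-zero constant, and that the span of $s$ and $b$ is
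parallel along lines. The component of $b$ orthogonal to $s$ is therefore
$\sqrt q/|s|$ times a parallel unit vector. The second equation in (\ref{two})
becomes
$$
(X^2+1)\sqrt q=\tfrac c3|s|^2\sqrt q .
$$
For any quadratic form $q$, the left side equals $\Delta q^{-3/2}$, where
$\Delta$ is the determinant of $q$ on the span of $x$ and $v$. So
$\Delta\not\equiv0$ and $q$ has rank at least two. This forces $Q$, and then
$q$, to be positive definite. We have proved that $s$ is nowhere zero and
parallel along lines, and that
\begin{equation}\label{eigen}
R(\cdot,v)v\ \mbox{ equals }\ 1+\frac{3\Delta}{q(x)^2}\ \mbox{ on }s,
\ \mbox{ and }\ 1\ \mbox{ on }\{v,s\}^\perp\subset T_xM .
\end{equation}

We now let the plane vary. Consider the compact manifold of pairs $(v,\Pi)$
with $\Pi\in\cC$ and $v\in\Pi$ a unit vector. Since $s\neq0$, the values
$(u,u_1)$ of an element of $\ker\delta$ are arbitrary. So the projection of
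this manifold to $SM$ is a submersion, hence onto, and its fibres are closed
manifolds of dimension $r-1$. By (\ref{eigen}), the fibre over $v$ lies in the
projectivized eigenspace $\RP^{r-1}$ of the eigenvalue $1$. It is therefore the
whole of it.

At any point of $M$, the endomorphism $R(\cdot,v)v-|v|^2+v\otimes v$ is
quadratic in $v$, non-negative and of rank one. By unique factorization it is a
polynomial times the tensor square of a polynomial vector. That vector is
orthogonal to $v$, so it is not constant. The endomorphism thus equals
$3\,Iv\otimes Iv$ for an invertible skew-symmetric map $I$, determined up to
sign. Independent vectors $v,w$ span an element of $\cC$ exactly when
$\la Iv,w\ra=0$. On each plane of charge one,
\begin{equation}\label{stretch}
|Iv|^2=\Delta/q(x)^2 .
\end{equation}

We claim that $I^2$ is scalar at any point $x$ over which $|Iv|^2$ attains its
maximum or its minimum on $SM$. On a single plane, the extreme values of
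(\ref{stretch}) are the ratio of the largest and smallest eigenvalues of $q$
and its inverse. They occur only where $x$ is an eigenvector of $q$. The
extremal vectors in $T_xM$ span an eigenspace of $I^2$, which has dimension at
least two. So every unit vector $w\in T_xM$ lies in an element of $\cC$ which
contains an extremal vector. Along the geodesic with initial vector $w$ we can
therefore normalize $q$ so that
$$
q=\cos^2t+|Iw|^2\sin^2t .
$$
By (\ref{eigen}), the Jacobi field with initial data $(0,Iw)$ is
$q^{-1/2}\sin t\cos t$ times a parallel field. For initial derivatives
orthogonal to $w$ and $Iw$ the factor is $\sin t$. Hence the differential of
$w\mapsto\exp_x(\pi w/2)$ on the unit sphere has kernel exactly $\R\,Iw$. This
map is constant on the orbits of $e^{tI}$ and injective on small transversals
to them. So closed orbits have trivial holonomy. If $I$ had two different
rotation speeds, a circle of the greatest speed would have non-trivial
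holonomy. This proves the claim.

Let $\lambda$ be the maximum of $|Iv|^2$, so that $1/\lambda$ is the minimum.
Take a plane of charge one through a point $x$ where $I^2=-\lambda$. Up to a
factor, its form $q$ has the eigenvalue $1$ on $x$ and $\lambda$ on $x^\perp$.
At a point $x'\perp x$, (\ref{stretch}) gives $1/\lambda$ in the direction of
$x$, and $1$ in the perpendicular direction. By the claim, $\lambda=1$.

Thus $|Iv|=1$ on $SM$. Along each geodesic the Jacobi operator has parallel
eigenspaces and the constant eigenvalues $1$ and $4$, the latter simple. So
$(\nabla_vR)(\cdot,v)v=0$ for all $v$, which implies $\nabla R=0$. By the
classification of symmetric spaces of rank one, the universal cover of $M$ is
$\CP^m$, with $m\geq2$. A deck transformation preserves a geodesic through a
point of least displacement. As in (a) it preserves all nearby geodesics, hence
all geodesics, and so it is the identity. $\Box$

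\medskip
There is a simple picture behind the proof. For a real-analytic structure, one
can think of $Y$ as a compact surface in the space of complex geodesics, with
normal bundle $N$. Kodaira's theorem moves this surface, and its real
deformations are planes. A smooth structure in dimension $n\geq3$ need not have
a space of complex geodesics. Proposition~\ref{complete} shows that the
conclusion survives without it.

\paragraph{4. Applications and examples.}
The charge is often forced by topology, and then Theorem~\ref{main} requires
nothing of the plane but its existence.

\begin{corollary}\label{cases}
Let $M$ be a Zoll projective manifold of dimension $n\ge3$ which contains a
plane. Then $M$ is the standard $\RP^n$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $n=3$;
\item[{\rm(ii)}] $M$ is diffeomorphic to $\RP^n$, and $G$ is homeomorphic to
the Grassmannian of oriented 2-planes in $\R^{n+1}$.
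\end{itemize}
If the structure comes from a metric, this metric is a multiple of the
Fubini--Study metric in each of the following cases:
\begin{itemize}
\item[{\rm(iii)}] $M$ is homotopy equivalent to $\CP^2$;
\item[{\rm(iv)}] $M$ is diffeomorphic to $\CP^m$, and $G$ is homeomorphic to
the space of oriented Fubini--Study geodesics, compatibly with reversal of
geodesics.
\end{itemize}
\end{corollary}
{\em Proof}. (i) Since $\pi_1(M)$ is finite, $M$ is orientable and $b_2(M)=0$.
So $P$ is one-sided, and the number $j$ in (\ref{scalar}) is odd. The exact
sequence of $(\bar M,M)$ gives $H^2(\bar M,\Q)=\Q e$. Restricting to
$\bar\gamma$, we see that $\bar P$ is dual to $\pm je/2$. Then
$4=e^2[\bar P]=\pm\frac j2e^3[\bar M]$. Hence $j$ divides $8$, so $j=1$ and
$\kappa=0$.

(ii), (iv) We may assume $n\geq4$ in (ii), and $m\geq3$ in (iv) in view of
(iii). The groups $H^i(\bar M,G;\Q)$ are those of the Thom space of $TM$, and
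they vanish for $i\leq4$. (For $\RP^4$ this uses non-orientability.) So
restriction to $G$ is bijective on rational $H^2$ and injective on rational
$H^4$, and it sends $p_1(\bar M)$ to $p_1(G)+e^2$.

The divisibility of $e$ on $G$ is the order of $\pi_1(SM)$, and reversal of
geodesics sends $e$ to $-e$. So the given homeomorphism matches $e$ with the
standard class up to sign. By Novikov's theorem it preserves rational
Pontryagin classes. Hence $p_1(\bar M)$ is given by the same formula as in the
model. In (ii) it is $\frac{n+1}4e^2$, and $\kappa=0$. In (iv) it is
$\frac{m+1}2(e^2+h^2)$, where the class $h$ is invariant under reversal.
Reversal acts as $-1$ on $H^2(\bar P)$, so $h$ vanishes on $\bar P$, and
$\kappa=1$.

(iii) Give $\bar M$, $\bar P$ and $G$ their symplectic orientations. The bundle
$\bar\nu$ is symplectic. Its first Chern number on $\bar\gamma$ is, up to sign,
the Maslov index of the normal Jacobi equation over one period. This counts the
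conjugate points in $(0,\pi]$ with multiplicity. By the Bott--Samelson theorem
\cite[Ch.~7]{Besse}, a Zoll manifold with the cohomology of $\CP^2$ has exactly
one conjugate point in $(0,\pi)$. It belongs to $\nu$, since $P$ has none. The
end point contributes $2$. So $c_1(\bar\nu)^2=9$, and
\begin{equation}\label{seven}
\kappa=c_1(\bar\nu)^2-2c_2(\bar\nu)-2=7-2\,\bar P\cdot\bar P .
\end{equation}

Put $d=e^3[G]>0$. We show that $d$ divides $6$. The manifold $SM$ is simply
connected, with $H^2=H^2(M)$, $H^3=0$ and $H^4=\Z/3$. By the Gysin sequence of
$\pi$, the class $e$ is primitive, $H^4(G)$ is torsion-free, multiplication by
$e$ is injective on $H^2(G)$, and $3H^4(G)\subset eH^2(G)$. Reversal of
geodesics changes the orientation of $G$ and acts trivially on $H^2(SM)$. It
therefore sends $x\in H^2(G)$ to $x-le$ for some integer $l$, and evaluation of
$xe^2$ gives $2xe^2[G]=ld$. By Poincar\'e duality, $2e^2\in dH^4(G)$. Hence
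$6e\in dH^2(G)$, as required.

The classes in $H^4(\bar M,\Q)$ which are invariant under reversal are spanned
by $e^2$ and the dual of $M$. This follows from the exact sequence
$H^2(G)\to H^4(\bar M)\to H^4(M)$. The two classes are orthogonal. Their
squares are $d$ and $\chi(M)=3$, the latter because $M$ is a Lagrangian
submanifold of dimension four. The dual of $\bar P$ is invariant, so
$$
\bar P\cdot\bar P\ \geq\ \frac{(e^2[\bar P])^2}{d}\ \geq\ \frac{16}6\ >\ 2 .
$$
Since $\kappa\geq0$, (\ref{seven}) gives $\kappa=1$. $\Box$

\medskip
Planes are supplied by symmetries and by intersections of hypersurfaces.

\begin{corollary}
A Zoll metric on $\CP^2$ with an isometric involution which acts non-trivially
on homology is, up to scale and diffeomorphism, the Fubini--Study metric. This
applies to every Zoll metric invariant under complex conjugation.
\end{corollary}
{\em Proof}. The involution acts as $-1$ on $H^2$ and preserves the
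orientation, so its fixed set consists of points and surfaces. This set has
Euler characteristic $1$ by the Lefschetz formula, and total mod $2$ Betti
number at most $3$ by Smith theory. It contains a surface by the equivariant
signature theorem. So it is $\RP^2$. It is totally geodesic, and
Corollary~\ref{cases}(iii) applies. $\Box$

\begin{corollary}
A Zoll projective structure on $\RP^n$ is standard if it has $n-2$ closed
embedded totally geodesic hypersurfaces which meet transversally at some point.
In particular, it is standard if it is invariant under the reflections in $n-2$
coordinate hyperplanes.
\end{corollary}
{\em Proof}. A component of an intersection of closed totally geodesic
submanifolds is again one, and its tangent spaces are the intersections of the
tangent spaces. Take the components through the given point. All the
hypersurfaces cut out a surface $P$, and all but the $i$-th cut out a Zoll
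3-manifold $M_i\supset P$.

The geodesics of $M$ are not null-homotopic, since otherwise $\wp$ would lift
to $S^n$ and have even degree. So the Zoll surface $P$ is not a sphere, and it
is a plane. The bundle $\bar\nu$ is the direct sum of the normal bundles of
$\bar P$ in the $\bar M_i$, so the charges add. Each of them vanishes by the
proof of Corollary~\ref{cases}(i), and Theorem~\ref{main}(a) applies. $\Box$

\medskip
For $n=2$ no hypersurface is required, and the last statement is the theorem of
LeBrun and Mason.

The plane in these results cannot be replaced by a sphere. Zoll metrics of
revolution on $S^n$ \cite[Ch.~4]{Besse} contain many totally geodesic 2-spheres
and are in general not projectively flat.

Theorem~\ref{main} does not settle the full Zoll problem for $\RP^n$ or
$\CP^m$. I do not prove that a plane always exists, nor that the hypotheses on
$G$ in Corollary~\ref{cases}(ii) and (iv) can be dropped. For projective
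structures on $\RP^3$ and for metrics on $\CP^2$, the existence of one plane is
all that remains.

\end{document}
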